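# Level-restoring NOR and OR gates from an order-optimal number of colliding Manakov solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how many bright Manakov solitons a single collision needs in order to act as a universal NOR gate. The control solitons are launched in fixed states. The gate must accept all inputs, of any polarization phase, whose intensity contrast lies at least $\gamma$ from the logic threshold, and must return an extinction ratio better than $1/\epsilon$. We prove that the least number of solitons is of order $\ln(1/\gamma)\ln(2/\epsilon)$, with explicit constants, and that the same holds for OR. In particular, no finite collision is a NOR gate without a guard band. The proof rests on an equivalence between soliton number and the degree of rational approximation. It also gives a task that a cascade of $m$ ten-soliton collisions performs, but for which a single collision needs exponentially many solitons.

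---

Optical solitons survive collisions, and solitons with several components can also exchange energy between those components. A collision can therefore process information. The standard model is the Manakov system [1],

$$
i q_z+q_{tt}+2(|q_1|^2+|q_2|^2)\,q=0,\qquad q=(q_1,q_2)^T, \tag{1}
$$

which describes two polarization components of a pulse in a birefringent fibre. A bright soliton $S_j$ has a wave number $k_j=k_{jR}+ik_{jI}$, with amplitude $k_{jR}>0$ and velocity $2k_{jI}$. Its state is the ratio $\rho=q_1/q_2$. Collisions preserve wave numbers and change states [1,2], as has been seen experimentally [3]. The collision law is known for any number of solitons [4,5].

Jakubowski, Steiglitz and Squier [6] proposed using these changes of state for logic. Steiglitz [7] obtained universality with time gating, which keeps selected solitons from meeting. Rand, Steiglitz and Prucnal [8] added restoration of logic levels, one of Miller's criteria for practical optical logic [9], by means of bistable collision cycles.

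Vijayajayanthi, Kanna, Murali and Lakshmanan [10] dispensed with gating and described NOR and OR gates within one four-soliton solution. Further two-input gates followed in Ref. [11]. In these works a soliton carries 1 if $|\rho|^2>1$ and 0 if $|\rho|^2<1$. The truth table is obtained by assigning the outgoing state of $S_4$, for NOR through $\rho^{4+}=(\rho^{1-}+\rho^{2-})^{-1}$, where $-$ and $+$ mean before and after the collision. The launch states of $S_3$ and $S_4$ are then functions of the data and must be recomputed for each input. This leaves open how many solitons are needed when one fixed collision has to handle every admissible input.

Here we answer that question up to a constant factor. A *design* consists of $N$ wave numbers with distinct velocities, a choice of input solitons and of one output soliton, and fixed incoming states for all solitons other than the inputs. We call the latter controls. We measure a state by its intensity contrast

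$$
x=\frac{|\rho|^2-1}{|\rho|^2+1}\in[-1,1]. \tag{2}
$$

Let $0<\gamma<1$ and $0<\epsilon\le1$. An input counts as 1 if $x\ge\gamma$ and as 0 if $x\le-\gamma$, whatever its phase $\arg\rho$. A design is a $(\gamma,\epsilon)$ *gate* for a Boolean function if, for all such inputs, the output state obeys $|\rho^+|^2>1/\epsilon$ when the function equals 1, and $|\rho^+|^2<\epsilon$ when it equals 0. The case $\epsilon=1$ is the threshold rule of Refs. [10,11]. Small $\epsilon$ means that degraded levels are restored.

Our main result is that the least number of solitons in a $(\gamma,\epsilon)$ NOR gate satisfies

$$
\boxed{\;\frac{1}{\pi^2}\ln\frac1\gamma\;\max\Big\{\ln\frac1\epsilon,\frac12\Big\}\;\le\;N\;\le\;16\Big\lceil\frac1{\pi^2}\ln\frac4\gamma\,\ln\frac{144}{\epsilon}\Big\rceil+3\;} \tag{3}
$$

The same bounds hold for OR. For $\gamma\le1/2$ both sides are of order $\ln(1/\gamma)\ln(2/\epsilon)$, and their ratio tends to 16 as $\gamma,\epsilon\to0$. The lower bound covers every choice of wave numbers, control states and output soliton. It diverges as $\gamma\to0$ even for $\epsilon=1$. Hence no fixed collision of finitely many solitons is a NOR gate on all the states admitted by the threshold rule. Complete proofs are in the Supplemental Material below.

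The lower bound comes from integrability. Every soliton undergoes $N-1$ nonlinear collisions, yet the outgoing polarization is a rational function of degree at most $2N$ in each incoming one. Newman's inequality [12] limits how sharply such a function can switch.

The construction has two ingredients. First, three solitons with nearly equal wave numbers act as an adder, and these adders can be nested. Second, a pair of controls tuned close to one soliton amplifies the weak imprint that an input leaves on it. Together they synthesize any rational function of the contrast, at eight solitons per degree. The NOR and OR gates are designs whose outputs approximate

$$
\rho^+_{\rm NOR}=\frac{1}{f(x_1)+f(x_2)},\qquad \rho^+_{\rm OR}=f(x_1)+f(x_2). \tag{4}
$$

Here $f$ is a Möbius transform of Zolotarev's extremal rational function [13]. It is small and positive on the 0 window, and large and positive on the 1 window. Equation (4) resembles the relation imposed in Ref. [10], but the collision itself now performs the computation. Table I lists the guaranteed intensity ratios.

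**Table I.** Truth values and output ratios $|\rho^+|^2$ of the gates (4).

| Input 1 | Input 2 | NOR | Ratio | OR | Ratio |
|---|---|---|---|---|---|
| 0 | 0 | 1 | $>1/\epsilon$ | 0 | $<\epsilon$ |
| 0 | 1 | 0 | $<\epsilon/4$ | 1 | $>4/\epsilon$ |
| 1 | 0 | 0 | $<\epsilon/4$ | 1 | $>4/\epsilon$ |
| 1 | 1 | 0 | $<\epsilon/16$ | 1 | $>16/\epsilon$ |

In the same way, any Boolean formula in $n$ inputs with $s$ occurrences of variables has a $(\gamma,\epsilon)$ gate, with one soliton per input and

$$
N\le 8s\Big\lceil\frac1{\pi^2}\ln\frac4\gamma\,\ln\frac{36s^2}{\epsilon}\Big\rceil+n+1. \tag{5}
$$

The bound $N\ge\pi^{-2}\ln(1/\gamma)\ln(1/\epsilon)$ holds for every nonconstant Boolean function.

The link with rational functions extends beyond binary logic. Let $g$ be a continuous complex function on a compact set $\Omega\subset[-1,1]$, and let $\eta>0$. Let $D$ be the least degree of a rational function $R$ with $|R-g|<\eta$ on $\Omega$, and suppose $D\ge1$. Consider one-input designs with $|\rho^+-g(x)|<\eta$ for all input states with contrast in $\Omega$. Their least number of solitons satisfies

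$$
D/2\le N\le 8D+2. \tag{6}
$$

Thus, for every target curve and every accuracy, soliton number and rational degree agree up to a constant factor.

These bounds also give the cost of cascadability. Suppose that collisions are staged, so that all solitons except the output are removed after each one. Take $\gamma=2^{-2^{m_1}}$ and $\epsilon=2^{-2^{m_2}}$ with integers $m_1,m_2\ge1$, and put $m=m_1+m_2$. Then $m$ stages of ten solitons each form a $(\gamma,\epsilon)$ COPY gate. Any single collision that does the same needs

$$
N>2^m/21. \tag{7}
$$

Gating or filtering between stages therefore cannot, in general, be removed at polynomial cost.

The gate inequalities are strict on a compact set of inputs, so each design works on an open set of control parameters. However, our designs use very closely spaced wave numbers, and we have not estimated their tolerances or the fibre length they require. The factor 16 in Eq. (3) also remains open.

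In summary, one ungated Manakov collision with fixed controls can be a phase-insensitive, level-restoring NOR or OR gate. The number of solitons needed is of order $\ln(1/\gamma)\ln(2/\epsilon)$, and this order is attained.

---

# Supplemental Material

## Asymptotic states of the N-soliton solution

Number the solitons so that $k_{1I}>\dots>k_{NI}$. The $N$-soliton solution is labelled by the $k_j$ and by nonzero vectors $\alpha_j\in\mathbb C^2$. For an index set $J$, define

$$
(G_J)_{ba}=\frac{\alpha_b^\dagger\alpha_a}{k_a+k_b^*},\qquad
T_J(k)=I-\sum_{a,b\in J}\frac{\alpha_a\,(G_J^{-1})_{ab}\,\alpha_b^\dagger}{k+k_b^*}. \tag{S1}
$$

The known asymptotic analysis [4,5] gives the incoming and outgoing polarization vectors of $S_j$, up to nonzero scalars, as

$$
u_j^-=T_{\{1,\dots,j-1\}}(k_j)\,\alpha_j,\qquad u_j^+=T_{\{j+1,\dots,N\}}(k_j)\,\alpha_j. \tag{S2}
$$

For $N=4$ these are the Schur complements of the bordered determinants in the supplement of Ref. [10].

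We use a geometric form of Eq. (S2). The matrix $G_J$ is the Gram matrix of the functions $\alpha_ae^{-k_a\tau}$, $a\in J$, in $L^2(0,\infty;\mathbb C^2)$. Let $V_J$ be their span. If $\operatorname{Re}k>0$ and $\chi$ is the component of $\alpha e^{-k\tau}$ orthogonal to $V_J$, then

$$
T_J(k)\,\alpha=\chi(0). \tag{S3}
$$

For $j\notin J$, let $\chi_j\ne0$ be the corresponding component of $\alpha_je^{-k_j\tau}$. Both $\chi'+k\chi$ and $\chi_j'+k_j\chi_j$ lie in $V_J$. Integrating $(\chi_j^\dagger\chi)'$ therefore gives

$$
(k+k_j^*)\langle\chi_j,\chi\rangle=\chi_j(0)^\dagger\chi(0).
$$

In particular $|\chi_j(0)|^2=2k_{jR}\|\chi_j\|^2$, so the vectors (S2) never vanish. Projecting out $\chi_j$ gives the familiar dressing recursion

$$
T_{J\cup\{j\}}(k)=\Big(I-\frac{2k_{jR}}{k+k_j^*}P\Big)T_J(k),
$$

where $P$ is the orthogonal projector onto $\chi_j(0)$. Inverting these factors yields

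$$
\alpha_j=C_1(k_j)\cdots C_{j-1}(k_j)\,u_j^-,\qquad C_a(k)=I+\frac{2k_{aR}}{k-k_a}P_a, \tag{S4}
$$

with $P_a$ the projector onto $u_a^-$.

The incoming states can thus be chosen freely, and Eqs. (S4) and (S2) determine the outgoing ones. This law is invariant under $k_j\to ak_j+ib$ with $a>0$ and $b$ real. The symmetry $t\to-t$ of Eq. (1) reverses the numbering and preserves all incoming and outgoing states.

## Degree of the output state

**Lemma 1.** *For every design there is a $2\times2$ matrix $H$, polynomial of degree at most $2N$ in the entries of each input projector, which for all inputs is a positive multiple of the output projector.*

*Proof.* By the reflection symmetry, we may assume that the output index $j$ satisfies $N-j\le(N-1)/2$. Put $J=\{j+1,\dots,N\}$, $\psi=(\det G_J)\,u_j^+$ and $H=\psi\psi^\dagger$.

The vector $\psi$ is a bordered determinant. For $l\in J$, one column is linear in $\alpha_l$ and one row is linear in $\alpha_l^\dagger$. So $\psi$ is linear in $\alpha_j$ and in each matrix $\alpha_l\alpha_l^\dagger$ with $l\in J$. Consequently $H$ has total degree $2(N-j)+1\le N$ in the matrices $\alpha_l\alpha_l^\dagger$, $l\ge j$.

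Taking $u_l^-$ of unit length in Eq. (S4) gives

$$
\alpha_l\alpha_l^\dagger=C_1\cdots C_{l-1}\,P_l\,C_{l-1}^\dagger\cdots C_1^\dagger ,
$$

which has degree at most 2 in each $P_a$. ∎

An input projector has the form

$$
P=\frac12\begin{pmatrix}1+x&w\\ w^*&1-x\end{pmatrix},\qquad w=\sqrt{1-x^2}\,e^{i\arg\rho}. \tag{S5}
$$

Let $\bar H$ be the average of $H$ over the phases of all inputs. A monomial $x^aw^bw^{*c}$ averages to $\delta_{bc}\,x^a(1-x^2)^b$. Hence $\bar H$ is a polynomial of degree at most $2N$ in each contrast.

The gate conditions read $H_{22}<\epsilon H_{11}$ for output 1 and $H_{11}<\epsilon H_{22}$ for output 0. They are linear in $H$, so they also hold for $\bar H$.

For the lower bound in Eq. (6), note that $\rho^+=H_{12}/H_{22}$. The rational function $\bar H_{12}/\bar H_{22}$ is thus a weighted mean of $\rho^+$ over the input phase, and it lies within $\eta$ of $g$ on $\Omega$. Its degree is at most $2N$, so $D\le2N$.

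## Lower bounds for logic gates

Put $\Lambda=\ln(1/\gamma)$ and $\theta=\pi^2N/\Lambda$. Let $\langle\cdot\rangle$ denote the mean over $[\gamma,1]$ with the probability measure $du/(\Lambda u)$, or the mean with the product measure when there are two variables. Every nonzero polynomial $p$ of degree at most $2N$ satisfies Newman's inequality [12],

$$
\Big\langle\,\Big|\ln\big|p(u)/p(-u)\big|\Big|\,\Big\rangle\le\theta. \tag{S6}
$$

Indeed, a root $\zeta$ contributes at most $\big|\ln|(u-\zeta)/(u+\zeta)|\big|$. This does not decrease when $\zeta$ is replaced by its real part. For real $\zeta\neq0$, its integral over $(0,\infty)$ against $du/u$ is $\pi^2/2$.

*Any nonconstant function.* Fix all inputs but one, in such a way that the Boolean value depends on the remaining input. Interchanging the two diagonal entries if necessary, we have for $u\in[\gamma,1]$

$$
\bar H_{22}(u)<\epsilon\bar H_{11}(u),\qquad \bar H_{11}(-u)<\epsilon\bar H_{22}(-u).
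$$

Both entries are nonnegative and neither vanishes identically. Apart from finitely many $u$,

$$
\ln\frac{\bar H_{11}(u)}{\bar H_{11}(-u)}+\ln\frac{\bar H_{22}(-u)}{\bar H_{22}(u)}>2\ln\frac1\epsilon .
$$

Averaging and using Eq. (S6) gives $\theta\ge\ln(1/\epsilon)$.

*NOR and OR without restoration.* We show that $\theta>1/2$ even when $\epsilon=1$. A degree bound of this order for polynomials follows from Sherstov's theorem on conjunctions [14]; see Ref. [15]. The following direct argument supplies the constant.

Let $h=\bar H_{11}-\bar H_{22}$ for NOR, and its negative for OR. For $u,v\in[\gamma,1]$ the four numbers

$$
h_1=h(-u,-v),\quad h_2=-h(u,-v),\quad h_3=-h(-u,v),\quad h_4=-h(u,v)
$$

are positive. Apply Eq. (S6) to the polynomials $h(\cdot,-v)$, $h(\cdot,v)$, their difference, and $h(u,\cdot)$. With $\ell=|\ln(h_2/h_4)|$, this gives

$$
\Big\langle\Big|\ln\frac{h_1}{h_2}\Big|\Big\rangle\le\theta,\quad
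\Big\langle\Big|\ln\frac{h_3}{h_4}\Big|\Big\rangle\le\theta,\quad
\Big\langle\ln\frac{h_1+h_3}{|h_2-h_4|}\Big\rangle\le\theta,\quad
\langle\ell\rangle\le\theta .
$$

Now $h_1+h_3\ge2\sqrt{h_1h_3}$ and $|h_2-h_4|=2\sqrt{h_2h_4}\,\sinh(\ell/2)$. Since $\ln\sinh$ is increasing and concave,

$$
\theta\ge-\theta-\big\langle\ln\sinh(\ell/2)\big\rangle\ge-\theta-\ln\sinh(\theta/2).
$$

Thus $\sinh(\theta/2)\ge e^{-2\theta}$. This fails for $\theta\le1/2$, because $\sinh(1/4)<e^{-1}$. The lower bound in Eq. (3) follows.

## Addition by coalescing solitons

Let $K$ be a compact set of states of $n$ inputs. Write $x_r$ and $y_r=\operatorname{Im}w_r$ for the coordinates (S5) of input $r$. We define *expressions* on $K$, with values in $\mathbb C\cup\{\infty\}$, and their *cost* by three rules.

- **(a)** A constant has cost 1. Each of $x_r\pm iy_r$ has cost 3.
- **(b)** An invertible Möbius transform of an expression has the same cost.
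- **(c)** The sum of two expressions that are finite on $K$, of costs $c_1$ and $c_2$, has cost $c_1+c_2+1$.

**Proposition.** *Let $g$ be an expression of cost $c$ that omits at least one value on $K$. There are designs with $c+n+2$ solitons whose outputs approximate $g$ uniformly on $K$ to any accuracy, in the metric of the Poincaré sphere.*

We prove this in the present section and the next. A *node* is a real wave number $k_l>0$ together with a vector $\beta_l$. The vector is either a nonzero constant, at cost 1, or has the form $M(x_r\pm iy_r,1)^T$ with $M$ a constant invertible matrix, at cost 3. A *list* is a finite set of nodes with distinct wave numbers. Its span is the span of the functions $\beta_le^{-k_l\tau}$.

Let $U_m(k)$ be the space of vector polynomials of degree less than $m$, multiplied by $e^{-k\tau}$. Define

$$
W_m(k,v)=U_m(k)+\mathbb C\,v\,\tau^me^{-k\tau},
$$

where a nonzero vector $v$ is identified with its ratio $v_1/v_2$. Convergence of subspaces is understood in the gap metric of the Sobolev space $H^1(0,\infty)$. In that space both the $L^2$ product and evaluation at $\tau=0$ are continuous.

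**Lemma 2.** *As $\delta\to0$, uniformly for bounded $g_1,g_2\in\mathbb C$,*

$$
W_{m_1}(k+\delta,g_1)+W_{m_2}(k-\delta,g_2)+W_0(k,\infty)\;\to\;W_{m_1+m_2+1}\Big(k,\frac{g_1+g_2}{2}\Big), \tag{S7}
$$

$$
W_{m_1}(k+\delta,g_1)+W_0(k,\infty)\;\to\;U_{m_1+1}(k). \tag{S8}
$$

*Proof.* Take Laplace transforms, with variable $\sigma$. By partial fractions, the left side of Eq. (S7) consists of the functions $p(\sigma)/Q_\delta(\sigma)$, where

$$
Q_\delta=(\sigma+k+\delta)^{m_1+1}(\sigma+k-\delta)^{m_2+1}(\sigma+k).
$$

Here $p=(p_1,p_2)^T$ is a polynomial of degree less than $\deg Q_\delta$, annihilated by the three functionals

$$
\ell_1=(p_1-g_1p_2)(-k-\delta),\qquad \ell_2=(p_1-g_2p_2)(-k+\delta),\qquad \ell_3=p_2(-k).
$$

Replace $\ell_2$ by

$$
\frac{\ell_2-\ell_1+(g_2-g_1)\ell_3}{2\delta}=p_1'(-k)-\frac{g_1+g_2}{2}\,p_2'(-k)+O(\delta).
$$

The three functionals now have linearly independent limits, so their common kernel converges. In the limit $p=(\sigma+k)\tilde p$, with $\tilde p(-k)$ proportional to $\big((g_1+g_2)/2,\,1\big)^T$. This describes the right side of Eq. (S7). By Plancherel's theorem, the inverse transform of $p/Q_\delta$ is continuous in $(p,\delta)$ as an element of $H^1$. It is also injective in $p$, so the spaces converge.

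For Eq. (S8), omit the middle factor of $Q_\delta$ and the functional $\ell_2$. The limiting condition is then $p(-k)=0$. ∎

We claim that every expression $g$ has an integer $m$ with the following property. For each $k>0$ there are lists of $2m+1$ nodes, of the same cost as $g$, whose wave numbers are arbitrarily close to $k$ and whose spans are arbitrarily close to $W_m(k,g)$, uniformly on $K$.

The proof is by induction on the rules.

- For (a), use one node.
- For (b), multiply all vectors by the matrix $M$ of the Möbius map. This sends nodes to nodes and $W_m(k,v)$ to $W_m(k,Mv)$.
- For (c), take lists for $2g_1$ near $k+\delta$ and for $2g_2$ near $k-\delta$, and add the constant node $\infty$ at $k$. First fix a small $\delta$ using Eq. (S7), then refine the two lists. For fixed $\delta$ the three limiting spaces form a direct sum, so their sum is continuous under this refinement. Compactness of $K$ makes the convergence uniform.

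It remains to extract $g$ as a state. Suppose first that $g$ is finite on $K$. Take a list for $2g$ near $k+\delta$ and the constant node $\infty$ at $k$. Add an *output node* $o$ at $k-\delta$, with constant state 0. The total cost is $c+2$.

By Lemma 2, the span of all nodes tends to $W_{m+1}(k,g)$, and the span of the set $J$ of nodes other than $o$ tends to $U_{m+1}(k)$. The $L^2$-orthogonal complement of the second limit in the first is spanned by

$$
(g,1)^T\,L_{m+1}(2k\tau)\,e^{-k\tau},
$$

where $L_{m+1}$ is the Laguerre polynomial and $L_{m+1}(0)=1$. By Eq. (S3), the ratio of the components of

$$
T_J(k_o)\,\beta_o \tag{S9}
$$

tends to $g$ uniformly on $K$. Here $T_J$ is formed from the vectors $\beta_l$.

If $g$ omits a finite value instead, it is a Möbius transform of a finite expression. Multiply all node vectors by the matrix of that transform. The space $U_{m+1}(k)$ is unchanged, so the same argument applies.

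## Reading the inputs with fixed controls

**Lemma 3.** *For a list of cost $c'$ there are designs with $c'+n$ solitons whose slowest solitons correspond to the nodes, in any prescribed order. Their wave numbers are arbitrarily close to the $k_l$. Up to scalars, their vectors $\alpha_l$ are arbitrarily close to the $\beta_l$, uniformly in the inputs.*

*Proof.* There are three steps.

*Step 1: a pair of controls acts on one node.* Let $X$ be a matrix with eigenvalues $\mu_1,\mu_2$ such that $\operatorname{Im}\mu_1>\operatorname{Im}\mu_2>0$. Let the columns of $E$ be its eigenvectors. Take two adjacent controls with wave numbers $k_l+\delta\mu_1$ and $k_l+\delta\mu_2$. Launch them in the incoming states of the two-soliton solution whose $\alpha$-vectors are the columns of $E$.

Their joint factor in Eq. (S4) is $T(k)^{-1}$, where $T$ is the matrix (S1) of that solution. Let $\Delta$ be the diagonal matrix of the two wave numbers and $G$ their Gram matrix. Then $E^\dagger E=(k+\Delta^*)G-G(k-\Delta)$, and so

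$$
T(k)=EG^{-1}(k+\Delta^*)^{-1}G\,(k-\Delta)E^{-1}=\frac{I+O(\delta)}{k+k_l}\,(k-k_l-\delta X).
$$

We used that $G$ tends to the invertible matrix $E^\dagger E/(2k_l)$. Up to a scalar, $T(k)^{-1}$ tends to $X^{-1}$ when $k=k_l+o(\delta)$. It tends to $I$ when $k$ tends to any other node.

If an invertible matrix $Y$ has eigenvalues with a non-real ratio, then some scalar multiple $X$ of $Y^{-1}$ meets the condition on $\mu_1,\mu_2$. Such matrices are dense. In the limit, one pair therefore applies a chosen matrix $Y_l$ from this dense set to node $l$ alone.

*Step 2: the order of the solitons.* Attach one pair to each nonconstant node. From fastest to slowest, place the pairs of the nodes that read input $n$, then input $n$, then the pairs for input $n-1$, and so on down to input 1. The nodes come last. This uses $c'+n$ solitons.

Number the pairs and inputs in this order by $\nu=1,\dots,\nu_0$. A pair in position $\nu$ uses $\delta^\nu$ in place of $\delta$. Input $r$ in position $\nu$ has wave number $a_r+i\delta^\nu$, with $a_r>0$ small. The wave numbers of the nodes receive distinct negative imaginary parts of order $\delta^{\nu_0+1}$. For small $\delta$ the velocities are ordered as required.

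Launch the nodes in the incoming states of the solution formed by the nodes alone, with constant vectors $\tilde\alpha_l$. No control state then depends on the inputs. Let $\hat P_r$ be the projector of input $r$. By Eq. (S4) and Step 1, as $\delta\to0$ a node that reads input $r$ has, up to a scalar,

$$
\alpha_l\to\hat C_n\cdots\hat C_{r+1}\,Y_l\,\hat C_r\cdots\hat C_1\,\tilde\alpha_l,\qquad
\hat C_r=I+\frac{2a_r}{k_l-a_r}\hat P_r . \tag{S10}
$$

For a constant node, $Y_l$ is absent. The convergence is uniform in the inputs, and the limit is nonzero.

*Step 3: the input amplitudes.* Set $a_r=a^{\,n+1-r}$ with $a$ small. For a constant node take $\tilde\alpha_l=\beta_l$. The limit (S10) is then $\beta_l+O(a)$.

For $\beta_l=M(x_r\pm iy_r,1)^T$, put $\xi=(1,\pm1)^T/\sqrt2$ and $\xi'=(1,\mp1)^T/\sqrt2$. Equation (S5) gives $2\xi'^\dagger\hat P_r\,\xi=x_r\pm iy_r$. Take $\tilde\alpha_l=\xi$. Then

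$$
\hat C_r\cdots\hat C_1\,\xi=\big(1+O(a)\big)\,\xi+\frac{a_r}{k_l}\big(x_r\pm iy_r+O(a)\big)\,\xi'.
$$

Choose

$$
Y_l=M\begin{pmatrix}(k_l/a_r)\,\xi'^\dagger\\ \xi^\dagger\end{pmatrix}.
$$

The factors to the left of $Y_l$ are $I+O(a)$, so the limit (S10) is again $\beta_l+O(a)$.

Finally, fix $a$ small. Next perturb each $Y_l$ slightly into the dense set of Step 1. Then take $\delta$ small. ∎

To finish the proof of the Proposition, apply Lemma 3 to the list of cost $c+2$, with $o$ the fastest node. By Eq. (S2), the outgoing state of $o$ depends only on the wave numbers of the nodes and the directions of their vectors $\alpha_l$. This dependence is continuous while the wave numbers remain distinct. The output therefore approaches the state (S9) uniformly on $K$. ∎

## Explicit construction of the NOR and OR gates

*Rational functions.* The contrast $x_r=\tfrac12[(x_r+iy_r)+(x_r-iy_r)]$ is an expression of cost 7. Let $R$ be a rational function of degree $d\ge1$. Choose a complex number $b$ that is neither a critical value of $R$ nor a value of $R$ on $[-1,1]\cup\{\infty\}$. Then

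$$
\frac1{R(x)-b}=b_0+\sum_{\nu=1}^d\frac{b_\nu}{x-\zeta_\nu},\qquad b_\nu\ne0,\quad\zeta_\nu\notin[-1,1].
$$

Each term of the sum is a finite Möbius transform of $x$. Hence $R(x_r)$ is an expression of cost $7d+(d-1)=8d-1$, and it omits the value $b$. The Proposition with $n=1$ gives $8d+2$ solitons. This proves the upper bound in Eq. (6).

*The switching function.* We use the following form of Zolotarev's theorem [13]. For every $d\ge1$ there is a real rational function $Z$ of degree at most $d$ such that $Z(-x)=1/Z(x)$ and

$$
|Z(x)|\le\lambda:=2\exp\Big(-\frac{\pi^2d}{2\ln(4/\gamma)}\Big)\qquad\text{on }[-1,-\gamma].
$$

For a formula with $s$ occurrences of variables, take

$$
d=\Big\lceil\frac1{\pi^2}\ln\frac4\gamma\,\ln\frac{36s^2}{\epsilon}\Big\rceil,
$$

so that $3s\lambda\le\sqrt\epsilon$. Put

$$
f=\frac{Z+2\lambda}{1+2\lambda Z}.
$$

Since $\lambda\le1/3$, we have $0<f<3\lambda$ on $[-1,-\gamma]$. Also $f(-x)=1/f(x)$, so $1/(3\lambda)<f<\infty$ on $[\gamma,1]$.

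*The gates.* Let $K$ be the set of inputs with all $|x_r|\ge\gamma$. Write the formula using OR and NOT, which does not change $s$. Replace each variable by $f(x_r)$, each OR by a sum, and each NOT by a reciprocal. The idea of combining Boolean values by adding rational approximants is due to Beigel, Reingold and Spielman [16].

All the resulting values are finite and positive on $K$. By induction, a subformula with $s'$ occurrences has value below $3s'\lambda$ when it is false, and above $1/(3s'\lambda)$ when it is true. The full expression is therefore below $\sqrt\epsilon$ or above $1/\sqrt\epsilon$, as required.

Its cost is at most $s(8d-1)+(s-1)=8sd-1$. The inequalities are strict on the compact set $K$, so they hold for a sufficiently accurate design from the Proposition. That design has at most $8sd+n+1$ solitons, which proves Eq. (5).

For $s=n=2$ we obtain Eq. (4) and the upper bound in Eq. (3). In this case $3\lambda\le\sqrt\epsilon/2$, which gives the entries of Table I.

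## Cascaded collisions

Suppose that the contrast entering a stage satisfies $|x|\ge\gamma'$, with $0<\gamma'<1$. The function

$$
g(x)=\frac{\sqrt{\gamma'}+x}{\sqrt{\gamma'}-x}
$$

has degree one, so it is approximated arbitrarily well by ten solitons. Its contrast is

$$
x'=\frac{2\sqrt{\gamma'}\,x}{\gamma'+x^2}.
$$

This is the classical Landen step, whose iterates generate Zolotarev functions [17]. It preserves the sign of $x$. For $\gamma'\le|x|\le1$ it gives

$$
|x'|\ge\frac{2\sqrt{\gamma'}}{1+\gamma'}>\max\big\{\sqrt{\gamma'},\;1-(1-\gamma')^2\big\}.
$$

The last inequality is strict, so a sufficiently accurate design also keeps the sign and exceeds this maximum. The symmetry $k_j\to ak_j+ib$ lets each stage accept the wave number delivered by the previous one.

Starting from $\gamma=2^{-2^{m_1}}$, the first $m_1$ stages give $|x|\ge1/2$. The next $m_2$ stages give $1-|x|\le2^{-2^{m_2}}=\epsilon$. The ratio of the weaker to the stronger component intensity is then $(1-|x|)/(1+|x|)<\epsilon$. So the cascade is a $(\gamma,\epsilon)$ COPY gate.

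For a single collision, the lower bound for nonconstant functions gives

$$
N\ge\frac1{\pi^2}\ln\frac1\gamma\,\ln\frac1\epsilon=\Big(\frac{\ln2}{\pi}\Big)^2\,2^{m}>\frac{2^m}{21},
$$

which is Eq. (7).
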